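\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{claim}[definition]{Claim}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\title[Highly connected subgraphs in ZFC]{Highly connected monochromatic subgraphs in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hru\v{s}\'ak, Shelah and Zhang used large cardinals to build a model of $\neg\mathsf{CH}+\aleph_2\to_{hc}(\aleph_1)^2_\omega$, and a model in which $\kappa\to_{hc}(\kappa)^2_\omega$ holds, via paths of length at most three, for all regular $\kappa\geq\aleph_2$. We prove in $\ZFC$ that
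\begin{itemize}
\item if $\lambda<\kappa$ and $\omega\leq\theta<\cf\lambda,\cf\kappa$, then every coloring of $[\kappa]^2$ with $\theta$ colors has a monochromatic $\lambda$-connected subgraph of size $\kappa$; in particular $\aleph_2\to_{hc}(\aleph_1)^2_\omega$,
\item paths of length two do not suffice at $\kappa=\beth_\omega^+$.
\end{itemize}
The first result is optimal, and answers a question of theirs and one of Bergfalk, Hru\v{s}\'ak and Shelah. We also obtain paths of length three at $\aleph_2$ from a weakly compact cardinal, and a model in which paths of length two suffice at every regular $\kappa$ with $\aleph_2\leq\kappa<\beth_\omega^+$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the connectivity of monochromatic subgraphs in colorings with infinitely many colors. A graph with at least $\lambda$ vertices is \emph{$\lambda$-connected} if no set of fewer than $\lambda$ vertices disconnects it. A $\lambda$-connected graph of size $\lambda$ is \emph{highly connected}. As in Bergfalk, Hru\v{s}\'ak and Shelah \cite{BHS},
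$$\kappa\to_{\lambda\text{-}c}(\mu)^2_\theta$$
says that for each $c:[\kappa]^2\to\theta$, the edges of some single color contain a $\lambda$-connected graph of size $\mu$. When $\mu=\lambda$ this is written $\kappa\to_{hc}(\lambda)^2_\theta$. Following Hru\v{s}\'ak, Shelah and Zhang \cite{HSZ}, we write $\kappa\to_{hc,<n}(\kappa)^2_\omega$ if the highly connected graph can be chosen so that, after deleting fewer than $\kappa$ vertices, any two remaining vertices are joined by a path with fewer than $n$ edges.

The earlier results closest to ours are these:
\begin{itemize}
\item If $\lambda^\theta=\lambda$, then $\lambda^+\to_{hc}(\lambda)^2_\theta$ \cite{BHS}.
\item A $\sigma$-complete $\aleph_2$-saturated ideal on $\omega_1$, or a weaker properness hypothesis, gives $\aleph_2\to_{hc}(\aleph_1)^2_\omega$. So this relation is consistent with $\neg\mathsf{CH}$, relative to large cardinals \cite[Section 2]{HSZ}.
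\item Collapsing a measurable cardinal gives $\aleph_2\to_{hc,<4}(\aleph_2)^2_\omega$, and collapsing a supercompact gives $\kappa\to_{hc,<4}(\kappa)^2_\omega$ for all regular $\kappa\geq\aleph_2$ \cite[Sections 5 and 6]{HSZ}.
\item $\square(\kappa)$ implies $\kappa\not\to_{hc}(\kappa)^2_\omega$ (Lambie-Hanson \cite{LH}).
\item A weakly compact cardinal suffices for $\aleph_2\to_{hc,<5}(\aleph_2)^2_\omega$, and a strengthening of a Ramsey cardinal suffices for $\aleph_2\to_{hc,<3}(\aleph_2)^2_\omega$; similarly at other successors of regular cardinals (Li \cite{Li}).
\end{itemize}

Of the two questions below, the first is \cite[Question 8.4]{HSZ} and the second closes \cite{BHS}.

\begin{question}\label{question: main}
${}$
\begin{enumerate}
\item Can $\aleph_2\to_{hc}(\aleph_1)^2_\omega$ fail?
\item Does $\aleph_2\to_{\aleph_1\text{-}c}(\aleph_2)^2_\omega$ hold?
\end{enumerate}
\end{question}

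Our main theorem shows that both relations hold outright. Neither cardinal arithmetic nor ideals are needed, at $\aleph_2$ or anywhere else.

\begin{theorem}\label{theorem: zfc}
Let $\theta$ and $\lambda<\kappa$ be infinite cardinals with $\theta<\cf\lambda$ and $\theta<\cf\kappa$. Then $\kappa\to_{\lambda\text{-}c}(\kappa)^2_\theta$. In particular, $\lambda^+\to_{hc}(\lambda)^2_\theta$ whenever $\omega\leq\theta<\cf\lambda$.
\end{theorem}

For example, $\theta^{++}\to_{hc}(\theta^+)^2_\theta$ for every infinite $\theta$, whereas the Erd\H{o}s--Rado theorem requires $(2^\theta)^+$ on the left. Theorem \ref{theorem: zfc} is best possible. In $L$, it and monotonicity account for every true instance of $\kappa\to_{\lambda\text{-}c}(\kappa)^2_\theta$ with $\theta,\lambda$ infinite and $\lambda<\kappa$ (Corollary \ref{corollary: range}).

For $\lambda=\kappa$ large cardinals are unavoidable, and we sharpen the consistency results of \cite{HSZ} instead.

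\begin{theorem}\label{theorem: consistency}
${}$
\begin{enumerate}
\item If $\kappa$ is weakly compact, then $\Coll(\omega_1,{<}\kappa)$ forces $\aleph_2\to_{hc,<4}(\aleph_2)^2_\omega$.
\item Relative to infinitely many supercompact cardinals, it is consistent that $\kappa\to_{hc,<4}(\kappa)^2_\omega$ for all regular $\kappa\geq\aleph_2$, and $\kappa\to_{hc,<3}(\kappa)^2_\omega$ for all regular $\kappa$ with $\aleph_2\leq\kappa<\beth_\omega^+$.
\end{enumerate}
\end{theorem}

Part (1) obtains the path length of \cite{HSZ} from the optimal hypothesis, removing one edge from the bound in \cite{Li}. Part (2) combines the methods of those two papers in one model. One would like paths of length two at all regular $\kappa\geq\aleph_2$. This is impossible, and the interval in (2) cannot be extended:

\begin{theorem}\label{theorem: beth}
$\beth_\omega^+\not\to_{hc,<3}(\beth_\omega^+)^2_\omega$.
\end{theorem}

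We use the following notation. In a graph, $N(x)$ is the set of neighbors of $x$. Given a coloring $c$, we let $N_i(\alpha)=\{\beta\neq\alpha: c(\alpha,\beta)=i\}$. Subgraphs are often identified with their vertex sets.

The sections are arranged as follows:
\begin{enumerate}
\item Section \ref{section: zfc} proves Theorem \ref{theorem: zfc} and its optimality,
\item Section \ref{section: filters} extracts short paths from $\sigma$-closed systems of filters,
\item Section \ref{section: models} produces such systems and proves Theorem \ref{theorem: consistency},
\item Section \ref{section: beth} proves Theorem \ref{theorem: beth},
\item Section \ref{section: questions} lists what we could not settle.
\end{enumerate}

\section{$\lambda^+\to_{hc}(\lambda)^2_\theta$ in $\ZFC$}\label{section: zfc}

We first note that the second assertion of Theorem \ref{theorem: zfc} follows from the first.

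\begin{lemma}\label{lemma: small}
For infinite $\lambda$, every $\lambda$-connected graph has a highly connected subgraph of size $\lambda$.
\end{lemma}

\begin{proof}
Between two nonadjacent vertices there are $\lambda$ internally disjoint paths, since the inner vertices of a maximal such family separate them. Fix $\lambda$ such paths for each nonadjacent pair, and close a set of $\lambda$ vertices under this choice in $\omega$ steps.
\end{proof}

As in \cite[Section 2]{HSZ}, the subgraph we find is bipartite, and one starts from a set $L$ of size $\lambda$ and the traces of neighborhoods on $L$. In place of an ideal on $L$, we use a second set of vertices to link these traces. The following lemma deals with a single color.

\begin{lemma}\label{lemma: main}
Let $\lambda$ be uncountable and let $\mu>\lambda$ be regular. Let $G$ be a bipartite graph with sides $X$ and $B$, where $|X|\leq|B|=\mu$, and let $L\in[X]^\lambda$. Then there is $f:X\setminus L\to\lambda$ with the following property. Whenever $A\in[X\setminus L]^\lambda$ and $f$ is bounded on $A$, all but fewer than $\mu$ vertices $\beta\in B$ satisfy:
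\begin{itemize}
\item[$(*)$] if $|N(\beta)\cap L|=|N(\beta)\cap A|=\lambda$, then $G$ has a $\lambda$-connected subgraph $H$ of size $\mu$ with $|(N(\beta)\cap A)\setminus H|<\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Rename the vertices so that $L=\lambda$. Let $B^*=\{\beta\in B:|N(\beta)\cap L|=\lambda\}$. For $a\in X\setminus L$ define
\begin{align*}
W_a&=\{z\in L:|N(a)\cap N(z)\cap B^*|=\mu\},\\
R_a&=\{\beta\in N(a)\cap B^*:N(\beta)\cap L\subseteq W_a\},\\
E_a&=(N(a)\cap B^*)\setminus R_a.
\end{align*}
The set $E_a$ is the union of the sets $N(a)\cap N(z)\cap B^*$ for $z\in L\setminus W_a$, so $|E_a|<\mu$. Hence:
\begin{enumerate}
\item each $z\in W_a$ has $\mu$ neighbors in $R_a$, and these are all adjacent to $a$;
\item each $\beta\in R_a$ has $\lambda$ neighbors in $L$, and these all lie in $W_a$.
\end{enumerate}
Let $Y=\{a\in X\setminus L:R_a\neq\emptyset\}$. For $a\in Y$ we have $|W_a|=\lambda$ by (2), and so $|R_a|=\mu$ by (1). For $a,b\in Y$ write $a\sim b$ if $R_a\cap R_b\neq\emptyset$. By (2), $a\sim b$ implies $|W_a\cap W_b|=\lambda$.

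For $C\subseteq Y$, $a\in C$ and $u\in[W_a]^2$, let
$$D(a,u,C)=\{b\in C:b\sim a\text{ and }u\subseteq W_b\}.$$
Call $C$ \emph{stable} if $|D(a,u,C)|\geq\lambda$ for all such $a$ and $u$.

\begin{claim}\label{claim: stable}
If $C$ is stable and $K$ is a connected component of $(C,\sim)$, then
$$H_K=K\cup\bigcup_{a\in K}(R_a\cup W_a)$$
induces a $\lambda$-connected subgraph of $G$ of size $\mu$.
\end{claim}

\begin{proof}[Proof of the claim]
The size is $\mu$ because $|R_a|=\mu$ and $|X\cup B|=\mu$. Let $|S|<\lambda$, and work in $H_K\setminus S$. By (1), each $b\in K\setminus S$ is joined to every $z\in W_b\setminus S$ by a path through $R_b\setminus S$.

Let $a\in K$, possibly in $S$, and let $z\neq z'$ belong to $W_a\setminus S$. By stability there is $b\in D(a,\{z,z'\},C)\setminus S$. Then $b\in K$, and both $z$ and $z'$ are joined to $b$. So $W_a\setminus S$ lies in a single component of $H_K\setminus S$.

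If $a\sim b$, then $W_a\setminus S$ meets $W_b\setminus S$. As $(K,\sim)$ is connected, one component of $H_K\setminus S$ contains $W_a\setminus S$ for every $a\in K$. This component contains $K\setminus S$ by the first paragraph, and every $R_a\setminus S$ by (2).
\end{proof}

We now remove vertices from $Y$ one at a time, taking intersections at limit stages. If the current set $C'$ is not stable, choose $a\in C'$ and $u_a\in[W_a]^2$ such that $D_a=D(a,u_a,C')$ has size less than $\lambda$, and remove $a$. The process stops at a stable set $C$, which may be empty. For $a\in Y\setminus C$, let $f(a)<\lambda$ be an ordinal greater than $|D_a|$ and than both elements of $u_a$. Let $f(a)=0$ for the other $a\in X\setminus L$.

Suppose that $A\in[X\setminus L]^\lambda$ and that $f$ is bounded on $A$ by an infinite ordinal $\gamma<\lambda$. The set $\bigcup_{a\in A}E_a$ has size less than $\mu$. We check $(*)$ for each $\beta$ outside it. So assume $\beta\in B^*$ and let $T=N(\beta)\cap A$ have size $\lambda$. Then $\beta\in R_a$ for all $a\in T$. Thus $T\subseteq Y$, and any two elements of $T$ are $\sim$-related.

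\begin{claim}
$|T\setminus C|<\lambda$.
\end{claim}

\begin{proof}[Proof of the claim]
The set $T\setminus C$ is the union of the sets $T_u=\{a\in T\setminus C:u_a=u\}$ for $u\in[\gamma]^2$. Suppose $T_u\neq\emptyset$, and let $a$ be the first of its elements to be removed. Each $b\in T_u$ was still present at that stage, and satisfies $b\sim a$ and $u_a=u_b\subseteq W_b$. So $T_u\subseteq D_a$, and $|T_u|\leq|\gamma|$. Therefore $|T\setminus C|\leq|\gamma|<\lambda$.
\end{proof}

It follows that $T\cap C$ is nonempty. It is contained in one component $K$ of $(C,\sim)$, and $H_K$ witnesses $(*)$ by Claim \ref{claim: stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: zfc}]
Fix $c:[\kappa]^2\to\theta$. If $\kappa$ is regular, put $\sigma=\theta$ and $\kappa_\nu=\kappa$ for $\nu<\sigma$. If $\kappa$ is singular, put $\sigma=\cf\kappa$. In that case we may increase $\lambda$ to a regular cardinal between $\sigma$ and $\kappa$, and we let $\langle\kappa_\nu:\nu<\sigma\rangle$ be an increasing sequence of regular cardinals above $\lambda$ with supremum $\kappa$. In both cases $\theta\leq\sigma<\cf\lambda$, and each $\kappa_\nu$ is regular and greater than $\lambda$.

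Choose $X\subseteq\kappa$ of size $\lambda^+$ and sets $B_\nu\subseteq\kappa\setminus X$ of size $\kappa_\nu$. For $\nu<\sigma$ and $i<\theta$, let $G_{\nu,i}$ consist of the edges of color $i$ between $X$ and $B_\nu$.

We define disjoint sets $A_\xi\in[X]^\lambda$ by recursion on $\xi<\sigma^+$, with $A_0$ arbitrary. For $\xi>0$, the set $L_\xi=\bigcup_{\eta<\xi}A_\eta$ has size $\lambda$. Apply Lemma \ref{lemma: main} to $L_\xi$ in each graph $G_{\nu,i}$. This gives $\sigma$ functions from $X\setminus L_\xi$ to $\lambda$. Since $\sigma<\cf\lambda$, their pointwise supremum also maps into $\lambda$. Since $|X\setminus L_\xi|=\lambda^+$, this supremum is constant on some $A_\xi\in[X\setminus L_\xi]^\lambda$.

As $\sigma^+\leq\lambda<\kappa_\nu$, there is $\beta_\nu\in B_\nu$ satisfying $(*)$ for $G_{\nu,i}$, $L_\xi$ and $A_\xi$, simultaneously for all $i<\theta$ and $0<\xi<\sigma^+$. For a given pair $(\nu,i)$, there is at most one $\xi$ such that
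$$|N_i(\beta_\nu)\cap A_\xi|=\lambda\quad\text{and}\quad|N_i(\beta_\nu)\cap L_\xi|<\lambda.$$
There are only $\sigma$ pairs, so we can fix $\xi>0$ for which this happens for none of them. If $|N_i(\beta_\nu)\cap A_\xi|=\lambda$, then $(*)$ applies, and we let $H_{\nu,i}$ be the resulting $\lambda$-connected subgraph of $G_{\nu,i}$ of size $\kappa_\nu$. Otherwise let $H_{\nu,i}=\emptyset$.

Let $Z$ be the union of all the sets $(N_i(\beta_\nu)\cap A_\xi)\setminus H_{\nu,i}$, together with those intersections $H_{\nu,i}\cap H_{\nu',i}$ that have size less than $\lambda$. This is a union of at most $\sigma$ sets of size less than $\lambda$, so there is $a\in A_\xi\setminus Z$. Then
$$a\in H_{\nu,c(a,\beta_\nu)}\quad\text{for every }\nu<\sigma.$$
If $\kappa$ is regular, any one of these graphs is as required. If $\kappa$ is singular, then $\theta<\sigma$, so for some $i$ the set $I=\{\nu:c(a,\beta_\nu)=i\}$ is cofinal in $\sigma$. The graphs $H_{\nu,i}$ for $\nu\in I$ all contain $a$. Since $a\notin Z$, any two of them share at least $\lambda$ vertices. Their union is therefore $\lambda$-connected, and it has size $\kappa$.
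\end{proof}

\begin{corollary}\label{corollary: range}
Let $\theta$ and $\lambda<\kappa$ be infinite cardinals. Then $\kappa\to_{\lambda\text{-}c}(\kappa)^2_\theta$ holds provided that
\begin{enumerate}
\item $\theta<\cf\kappa$, and
\item $\theta<\cf\lambda'$ for some cardinal $\lambda'$ with $\lambda\leq\lambda'<\kappa$.
\end{enumerate}
If $V=L$, these conditions are also necessary.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{theorem: zfc} for $\lambda'$. If (1) fails, write $\kappa$ as a union of at most $\theta$ proper initial segments, and color each pair by the least segment containing it. The edges of any one color then touch fewer than $\kappa$ vertices.

Suppose (1) holds and (2) fails, and let $\mu=\max\{\lambda,\theta\}$. Then $\kappa=\mu^+$ and $\cf\mu\leq\theta$. If $\mu=\theta$, the complete graph on $\kappa$ is a union of $\theta$ forests, by Erd\H{o}s and Kakutani \cite{EK}. Otherwise $\mu=\lambda$ is singular. For singular $\lambda$, the principle $\square_\lambda$ implies $\lambda^+\not\to_{hc}(\lambda)^2_{\cf\lambda}$ \cite[Section 3]{LH}. As $\square_\lambda$ holds in $L$, Lemma \ref{lemma: small} finishes the proof.
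\end{proof}

\section{$\sigma$-closed systems of filters and short paths}\label{section: filters}

In this section $\kappa$ is regular and uncountable, and $c:[\kappa]^2\to\omega$ is fixed. We weaken the ideal hypothesis of \cite[Theorem 5.1]{HSZ} so that only the neighborhoods of $c$ have to be decided.

\begin{definition}
A \emph{filter system for $c$} is a $\sigma$-closed poset $Q$ together with proper $\sigma$-complete filters $F_q$ on $\kappa$, for $q\in Q$, such that
\begin{enumerate}
\item each $F_q$ contains the complements of bounded sets,
\item $r\leq q$ implies $F_q\subseteq F_r$,
\item for all $\alpha<\kappa$ and $q\in Q$ there are $r\leq q$ and $i<\omega$ with $N_i(\alpha)\in F_r$.
\end{enumerate}
\end{definition}

Fix such a system. A set is \emph{$q$-positive} if its complement is not in $F_q$; it then meets each member of $F_q$ in $\kappa$ points. Put
$$A_i(q)=\{\alpha<\kappa:N_i(\alpha)\in F_r\text{ for some }r\leq q\}.$$
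Note that $\bigcup_{i<\omega}A_i(q)=\kappa$, and that $r\leq q$ implies $A_i(r)\subseteq A_i(q)$. Say that $(s,t)\in Q^2$ is \emph{$i$-frequent} if $\bigcap_{r\in D}A_i(r)$ is $s'$-positive for every $s'\leq s$ and every nonempty countable set $D$ of extensions of $t$.

Frequent pairs, and the chain in the next lemma, come from \cite[Section 5]{HSZ}. Working with many conditions at once by means of a tree is an idea of Li \cite[Section 2.3]{Li}. We keep the tree countable, which lets us strengthen $s$ at each of its nodes.

\begin{lemma}\label{lemma: chain}
There are $i<\omega$ and $i$-frequent pairs $(s_n,t_n)$, for $n<\omega$, such that $s_m\leq t_n$ whenever $n<m$.
\end{lemma}

\begin{proof}
We begin by allowing the color to vary.

\begin{claim}\label{claim: frequent}
For every $p\in Q$ there are $s,t\leq p$ and $i<\omega$ such that $(s,t)$ is $i$-frequent.
\end{claim}

\begin{proof}[Proof of the claim]
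Suppose not. List $\omega^{<\omega}$ as $\langle\tau_k:k<\omega\rangle$ so that each sequence comes after its proper initial segments. Put $p_0=t_\emptyset=p$. At step $k$, let $\tau=\tau_k$ and let $i$ be its length. As $(p_k,t_\tau)$ is not $i$-frequent, there are $p_{k+1}\leq p_k$ and conditions $t_{\tau^\frown m}\leq t_\tau$, for $m<\omega$, such that the complement of
$$Z_\tau=\bigcap_{m<\omega}A_i(t_{\tau^\frown m})$$
is in $F_{p_{k+1}}$.

The filter at a lower bound of the $p_k$ contains all these complements, so some $\alpha<\kappa$ lies in no $Z_\tau$. Recursively choose $x\in\omega^\omega$ with $\alpha\notin A_i(t_{x\restriction(i+1)})$ for every $i$. If $t$ is a lower bound of the conditions $t_{x\restriction i}$, then $\alpha\notin\bigcup_iA_i(t)$, which is impossible.
\end{proof}

There are $i$ and $p$ such that an $i$-frequent pair can be found below every extension of $p$. For otherwise we could build a decreasing sequence whose $i$-th term has no $i$-frequent pair below it, and a lower bound would contradict Claim \ref{claim: frequent}. Now choose $i$-frequent pairs $(s_0,t_0)$ below $p$ and $(s_{n+1},t_{n+1})$ below $t_n$.
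\end{proof}

Fix $i$ and $(s_n,t_n)$ as in the lemma, and let $B_n=\bigcap_{m>n}A_i(s_m)$. The sets $B_n$ increase with $n$, and $B_n$ is $r$-positive for every $r\leq s_n$.

\begin{theorem}\label{theorem: three}
If $c$ has a filter system, then $B=\bigcup_nB_n$ has size $\kappa$ and is highly connected in color $i$ via paths of length at most three.
\end{theorem}

\begin{proof}
Being $s_0$-positive, $B$ has size $\kappa$. Let $|S|<\kappa$, and let $\alpha\neq\beta$ be in $B\setminus S$. Choose $n\geq1$ with $\alpha,\beta\in B_{n-1}$. There are $r\leq s_n$ and $r'\leq s_{n+1}$ with $N_i(\alpha)\in F_r$ and $N_i(\beta)\in F_{r'}$.

The countable set $\{r'\}\cup\{s_m:m>n\}$ lies below $t_n$, so $A_i(r')\cap B_n$ is $r$-positive. Pick
$$\gamma\in\bigl(A_i(r')\cap B_n\cap N_i(\alpha)\bigr)\setminus(S\cup\{\beta\}),$$
and then $r''\leq r'$ with $N_i(\gamma)\in F_{r''}$. Since $r''\leq s_{n+1}$, the set $B_{n+1}$ is $r''$-positive, and we can pick
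$$\gamma'\in\bigl(B_{n+1}\cap N_i(\beta)\cap N_i(\gamma)\bigr)\setminus(S\cup\{\alpha\}).$$
The path $\alpha,\gamma,\gamma',\beta$ has color $i$ and lies in $B\setminus S$.
\end{proof}

Filter systems arise from generic embeddings. Below, $\ZFC^-$ is $\ZFC$ without the power set axiom.

\begin{lemma}\label{lemma: embedding}
Let $W$ be a transitive model of $\ZFC^-$, possibly $V$, which contains $c$ and is closed under $\omega$-sequences. Suppose a $\sigma$-closed poset $Q$ forces that $j$ is an elementary embedding of $W$ into a transitive model and that $\sup j''\kappa\leq\delta<j(\kappa)$. Then the filters
$$F_q=\{X\subseteq\kappa:\text{there is }Y\in W\text{ with }Y\subseteq X\text{ and }q\Vdash\delta\in j(Y)\}$$
form a filter system for $c$.
\end{lemma}

\begin{proof}
Each $F_q$ is a proper filter, and clauses (1) and (2) are immediate. A countable sequence of witnesses $Y_n$ belongs to $W$, so $j(\bigcap_nY_n)=\bigcap_nj(Y_n)$; this gives $\sigma$-completeness. If $r$ forces $j(c)(j(\alpha),\delta)=i$, then $N_i(\alpha)\in F_r$; this gives (3).
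\end{proof}

The next proposition is the version for generic embeddings of a theorem of Li about ideals \cite[Theorem 4.1]{Li}. We include the short argument.

\begin{proposition}\label{proposition: two}
If a $\sigma$-closed poset forces that there is an elementary embedding of $V$ into a transitive model with critical point $\kappa$, then $\kappa\to_{hc,<3}(\kappa)^2_\omega$.
\end{proposition}

\begin{proof}
Given $c$, use Lemma \ref{lemma: embedding} with $W=V$ and $\delta=\kappa$. The filters $F_q$ are now normal, and a set that is $s'$-positive for all $s'\leq s$ belongs to $F_s$. So $B_n\in F_{s_n}$, and $A_i(r)\in F_{s_n}$ for every $r\leq t_n$.

If $\alpha\in A_i(s_m)$, choose $r_{\alpha,m}\leq s_m$ with $N_i(\alpha)\in F_{r_{\alpha,m}}$. Otherwise let $r_{\alpha,m}=s_m$. By normality,
$$B_n'=\{\beta\in B_n:\beta\in A_i(r_{\alpha,m})\text{ for all }\alpha<\beta\text{ and }m>n\}\in F_{s_n}.$$
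Let $\alpha<\beta$ be in $B'=\bigcup_nB_n'$. For large $m$ we have $\alpha\in A_i(s_m)$ and $\beta\in A_i(r_{\alpha,m})$. So for some $r\leq r_{\alpha,m}$, the set $N_i(\alpha)\cap N_i(\beta)\cap B_m'$ is in $F_r$. Thus $\alpha$ and $\beta$ have $\kappa$ common neighbors of color $i$ in $B'$.
\end{proof}

\begin{remark}
Proposition \ref{proposition: two} conflicts with the proof of \cite[Theorem 7.2]{HSZ}, where such an embedding is asserted to exist over a model of $\aleph_2\not\to_{hc,<3}(\aleph_2)^2_\omega$. The difficulty appears to lie in \cite[Claim 7.3]{HSZ}, whose amalgamation does not verify the last clause in the definition of a condition. We make no use of that section. Theorems \ref{theorem: consistency} and \ref{theorem: beth} separate lengths two and three at $\aleph_{\omega+1}$ instead.
\end{remark}

\section{The consistency of the filter hypotheses}\label{section: models}

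This section proves Theorem \ref{theorem: consistency}. The lifting arguments are standard; see \cite{Cummings}.

\begin{proof}[Proof of Theorem \ref{theorem: consistency}(1)]
Let $G$ be generic for $\mathbb P=\Coll(\omega_1,{<}\kappa)$, and let $c:[\kappa]^2\to\omega$ be in $V[G]$. Choose a name $\dot c\in H(\kappa^+)$ for $c$. By weak compactness there is an elementary $j:M\to N$ with critical point $\kappa$, where $M$ and $N$ are transitive models of $\ZFC^-$ closed under ${<}\kappa$-sequences and $\mathbb P,\dot c\in M$ \cite[Section 16]{Cummings}.

We have $j(\mathbb P)\cong\mathbb P\times Q$, where $Q=\Coll(\omega_1,[\kappa,j(\kappa)))$ is $\sigma$-closed in $V[G]$. If $H\subseteq Q$ is generic over $V[G]$, then $j$ lifts to an embedding $M[G]\to N[G\times H]$. Moreover $M[G]$ is closed under $\omega$-sequences in $V[G]$. Now apply Lemma \ref{lemma: embedding} with $W=M[G]$ and $\delta=\kappa$, and then Theorem \ref{theorem: three}.
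\end{proof}

The hypothesis is optimal, since the conclusion refutes $\square(\omega_2)$ \cite{LH} and so makes $\omega_2$ weakly compact in $L$.

\begin{proof}[Proof of Theorem \ref{theorem: consistency}(2)]
Let $\kappa_0=\omega_1$, and let $\kappa_1<\kappa_2<\cdots$ be supercompact. As in Magidor \cite{Magidor}, let $\mathbb P$ be the full support iteration of length $\omega$ whose $n$-th iterand is $\Coll(\kappa_n,{<}\kappa_{n+1})$, and let $G$ be generic. In $V[G]$ we have $\kappa_n=\aleph_{n+1}$ and $2^{\kappa_n}=\kappa_{n+1}$, so $\beth_\omega=\aleph_\omega$.

Fix $n\geq1$ and $\chi=2^\rho$, where $\rho\geq|\mathbb P|$. Let $j:V\to M$ have critical point $\kappa_n$, with $j(\kappa_n)>\chi$ and ${}^\chi M\subseteq M$.

\begin{claim}
A $\sigma$-closed poset of $V[G]$ forces that $j$ lifts to $V[G]$.
\end{claim}

\begin{proof}[Proof of the claim]
Write $\mathbb P=\mathbb P_n*\dot{\mathbb T}$ and $G=G_n*K$, where $\mathbb P_n$ consists of the first $n$ steps and $\mathbb T$ is $\kappa_n$-directed closed. Then $j(\mathbb P_n)=\mathbb P_n*\dot{\mathbb R}$ with $\mathbb R=\Coll(\kappa_{n-1},[\kappa_n,j(\kappa_n)))$. In $M[G_n]$, the collapse $\Coll(\kappa_{n-1},\chi)$ is a factor of $\mathbb R$, and it absorbs every $\kappa_{n-1}$-closed poset of size at most $\chi$ \cite[Section 14]{Cummings}. So $\mathbb R$ is forcing equivalent to $\mathbb T\times\mathbb R$ there.

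The poset $\mathbb R$ remains $\sigma$-closed in $V[G]$. Let $H\subseteq\mathbb R$ be generic over $V[G]$. Viewing $K\times H$ as a generic for $\mathbb R$, we lift $j$ to an embedding of $V[G_n]$ into $M'=M[G][H]$. Since $j\restriction\mathbb P\in M$, the set $j''K$ is in $M'$. It is a directed subset of $j(\mathbb T)$ of size less than $j(\kappa_n)$, so it has a lower bound. The model $M'$ is closed under $\omega$-sequences in $V[G][H]$, so $j(\mathbb T)$ is $\sigma$-closed in $V[G][H]$. Forcing with $j(\mathbb T)$ below that lower bound lifts $j$ to $V[G]$. Both steps were $\sigma$-closed.
\end{proof}

By Proposition \ref{proposition: two}, $V[G]$ satisfies $\aleph_m\to_{hc,<3}(\aleph_m)^2_\omega$ for $2\leq m<\omega$. These are all the regular cardinals in $[\aleph_2,\beth_\omega^+)$.

Finally, let $\kappa\geq\aleph_2$ be regular in $V[G]$. Take $n=1$ and $\chi\geq\kappa$. Then $j''\kappa\in M$, and $j(\kappa)>\kappa$ is regular in $M$, so $\sup j''\kappa<j(\kappa)$. Lemma \ref{lemma: embedding} and Theorem \ref{theorem: three} give $\kappa\to_{hc,<4}(\kappa)^2_\omega$.
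\end{proof}

\section{Paths of length two at $\beth_\omega^+$}\label{section: beth}

Let $\lambda=\beth_\omega^+$. We use two known facts. The first is Shelah's theorem \cite{Shelah} that $\lambda$ carries a \emph{J\'onsson algebra}: there are countably many finitary operations on $\lambda$ such that no proper subalgebra has size $\lambda$.

The second concerns the shift graphs of Erd\H{o}s and Hajnal \cite{EH}. Write $u\lhd v$ if $u=\{\zeta_0,\dots,\zeta_n\}$ and $v=\{\zeta_1,\dots,\zeta_{n+1}\}$ for some ordinals $\zeta_0<\dots<\zeta_{n+1}$. Call a function $h$ on $[Z]^{n+1}$ \emph{proper} if $u\lhd v$ implies $h(u)\neq h(v)$.

\begin{lemma}[\cite{EH}]\label{lemma: shift}
If $Z$ is a set of at most $\beth_n$ ordinals, then there is a proper $h:[Z]^{n+1}\to\omega$.
\end{lemma}

\begin{proof}
Suppose $g:[Z]^k\to{}^\mu2$ is proper, with $\mu$ infinite. Given $w\in[Z]^{k+1}$, let $u\lhd v$ have union $w$, and let $\Delta$ be the first place where $g(u)$ and $g(v)$ differ. Then $w\mapsto(\Delta,g(u)(\Delta))$ is proper and has at most $\mu$ values. Start from an injection of $[Z]^1$ into $\beth_n$, and apply this $n$ times.
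\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: beth}]
Fix a J\'onsson algebra on $\lambda$. By recursion on $\gamma<\lambda$, choose subalgebras $M_n(\gamma)$ for $n<\omega$ such that
\begin{enumerate}
\item $\gamma\in M_n(\gamma)$ and $|M_n(\gamma)|\leq\beth_n$,
\item $\gamma\subseteq\bigcup_nM_n(\gamma)$,
\item if $\alpha\in M_n(\gamma)\cap\gamma$, then $M_n(\alpha)\subseteq M_n(\gamma)$.
\end{enumerate}
To do so, split $\gamma$ into pieces of sizes at most $\beth_n$, add $\gamma$ to each, and close off in $\omega$ steps.

Let $\tau_n=\beth_{2n+1}^+$. As $2^{\tau_n}<\lambda$, we can list the subsets of $[\tau_n]^{n+1}$ as $\langle Y^n_\xi:\xi<\lambda\rangle$. For $\alpha<\lambda$, the sets $Y^n_\xi$ with $\xi\in M_n(\alpha)$ partition $[\tau_n]^{n+1}$ into at most $\beth_{n+1}$ atoms. The Erd\H{o}s--Rado theorem \cite{ER} gives $\tau_n\to(n+2)^{n+1}_{\beth_{n+1}}$. So there are $p_n(\alpha)\lhd q_n(\alpha)$ in $[\tau_n]^{n+1}$ with
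\begin{equation}\label{equation: same}
p_n(\alpha)\in Y^n_\xi\iff q_n(\alpha)\in Y^n_\xi\qquad\text{for all }\xi\in M_n(\alpha).\tag{$\dagger$}
\end{equation}
Let $Z_n(\gamma)=\bigcup\{p_n(\alpha):\alpha\in M_n(\gamma)\}$. By Lemma \ref{lemma: shift} there is a proper $h_{n,\gamma}:[Z_n(\gamma)]^{n+1}\to\omega$. For $\alpha<\gamma<\lambda$ define
$$c(\alpha,\gamma)=\bigl(n,h_{n,\gamma}(p_n(\alpha))\bigr),\quad\text{where $n$ is least with }\alpha\in M_n(\gamma).$$

Suppose that $A\in[\lambda]^\lambda$ is highly connected in color $(n,m)$ via paths of length at most two. Given $x<y$ in $A$, we may delete $(A\cap y)\setminus\{x\}$. Hence
\begin{equation}\label{equation: two}
\begin{gathered}
\text{either }c(x,y)=(n,m),\\
\text{or }c(x,\gamma)=c(y,\gamma)=(n,m)\text{ for some }\gamma\in A\text{ above }y.
\end{gathered}\tag{$\ddagger$}
\end{equation}

\begin{claim}\label{claim: fine}
Each $\xi<\lambda$ belongs to $M_n(\gamma)$ for arbitrarily large $\gamma\in A$.
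\end{claim}

\begin{proof}[Proof of the claim]
By \eqref{equation: two} and (3), for any $x<y$ in $A$ there is $\gamma\in A$ with $\gamma\geq y$ and $M_n(x)\cup M_n(y)\subseteq M_n(\gamma)$. So $\bigcup_{x\in A}M_n(x)$ is a directed union of subalgebras, and hence a subalgebra. It contains $A$, so it equals $\lambda$. Take $x\in A$ with $\xi\in M_n(x)$, and apply the first sentence with $y$ as large as desired.
\end{proof}

Let $Y$ be the set of $u\in[\tau_n]^{n+1}$ such that $p_n(x)=u$ for $\lambda$ many $x\in A$, and fix $\xi$ with $Y=Y^n_\xi$. Since $\lambda>\tau_n$ is regular, $p_n(x)\in Y$ for all sufficiently large $x\in A$. By Claim \ref{claim: fine} there is $\alpha\in A$ with $p_n(\alpha)\in Y$ and $\xi\in M_n(\alpha)$. By \eqref{equation: same}, both $u=p_n(\alpha)$ and $v=q_n(\alpha)$ belong to $Y$.

Choose $y\in A$ with $p_n(y)=v$, so large that more than $\beth_n$ elements $x\in A\cap y$ satisfy $p_n(x)=u$. One such $x$ lies outside $M_n(y)$, and then $c(x,y)\neq(n,m)$. By \eqref{equation: two} there is $\gamma>y$ with $h_{n,\gamma}(u)=m=h_{n,\gamma}(v)$. This is a contradiction, since $u\lhd v$.
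\end{proof}

\section{Open questions}\label{section: questions}

The proof of Theorem \ref{theorem: zfc} gives no bound on the lengths of the paths. Under the ideal hypothesis of \cite[Section 2]{HSZ}, four edges suffice.

\begin{question}
Does $\ZFC$ prove that $\aleph_2\to_{hc}(\aleph_1)^2_\omega$ holds via paths of length at most four?
\end{question}

We were unable to remove one more edge from Theorem \ref{theorem: consistency}(1). The best upper bound we know for length two is that of \cite{Li}.

\begin{question}
Is $\aleph_2\to_{hc,<3}(\aleph_2)^2_\omega$ equiconsistent with a weakly compact cardinal?
\end{question}

Theorem \ref{theorem: beth} applies to $\aleph_{\omega+1}$ only when $\aleph_\omega$ is a strong limit.

\begin{question}
Is $\aleph_{\omega+1}\to_{hc,<3}(\aleph_{\omega+1})^2_\omega$ consistent?
\end{question}

\end{document}
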